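\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Biased clique-building games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(p:q)$ clique-building game, Alice and Bob alternately claim $p$ and
$q$ edges of $K_n$, and at the end they compare their largest cliques.
Erd\H{o}s asked whether Bob can always obtain the strictly larger clique in the
$(1:2)$ game. Bob was known to win the $(1:3)$ game and, for large $n$, the
games with $q\ge(2+o(1))p$.

We prove that Bob wins Erd\H{o}s's game for every $n\ge10^{10}$. More generally,
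for sufficiently large $n$ he wins whenever $q\ge2p$. As $p\to\infty$ it even
suffices that $q\ge(1+o(1))p$, which is asymptotically best possible.
\end{abstract}

\section{Introduction}

The \emph{$(p:q)$ clique-building game} is played on the edge set of $K_n$ by
two players, \emph{Alice} and \emph{Bob}. Alice starts. In each of her turns she
claims $p$ unclaimed edges, and in each of his turns Bob claims $q$. A player
who finds too few edges left takes all of them. Let $A$ and $B$ be the graphs of
Alice and Bob at the end. For $q>p$, Bob wins if $\omega(B)>\omega(A)$, and
Alice wins otherwise.

The game is due to Erd\H{o}s, and appears in a list of his problems published by
Guy \cite{Guy} in 1983 (see also \cite[Problem 778]{Bloom}). Erd\H{o}s asked
whether Bob wins the $(1:2)$ game for every $n\ge4$. The first progress was made
by Malekshahian and Spiro \cite{MS}. They showed that for large $n$ Bob wins the
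$(1:4)$ game, and more generally every game with
\[
q\ge\Big(2+\frac{12\log_2\log_2(p+1)}{\log_2(p+1)}\Big)p+2 .
\]
Cambie and Provoost \cite{CP} proved that Bob wins the $(1:3)$ game for all
$n\ge4$. For large $n$ they also showed, conditionally on a monotonicity
conjecture, that he wins the $(p:2p+1)$ game, and they conjectured that he wins
the $(p:p+1)$ game.

A better understood relative is the \emph{$(m:b)$ Maker-Breaker clique game}.
Here Maker claims $m$ edges per turn and wants a large clique, while Breaker
claims $b$ edges per turn and only tries to stop her. In the $(1:1)$ game the
largest clique that Maker can force has order $(2+o(1))\log_2n$, by a theorem of
Beck \cite{Beck}. In general Maker can reach $(m+o(1))\log_{b+1}n$, as shown by
Gebauer \cite{Geb}, and Beck's biased version of the Erd\H{o}s--Selfridge
criterion \cite{Beck,ES} holds her to $(2m+o(1))\log_{b+1}n$.

Bob can therefore split each turn into a part in which he builds and a part in
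which he blocks. This approach has two weaknesses. First, it charges every edge
of Alice against both tasks. In the $(1:2)$ game it produces two $(1:1)$ games,
and these give Bob no lead. Second, the two general bounds above differ by a
factor of $2$.

In this paper we address both weaknesses. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let $p,q$ be
positive integers such that
\begin{description}
\item[$(i)$] $q\ge2p$, or
\item[$(ii)$] $p\ge p_0$ and $q\ge p+2p\frac{\ln\ln p}{\ln p}$.
\end{description}
Then, for all sufficiently large $n$, Bob wins the $(p:q)$ clique-building game
on $K_n$. He can even ensure $\omega(B)\ge\omega(A)+c\ln n$, where $c=c(p,q)>0$.
\end{theorem}

Our strategies are also available to the first player. Hence, for every $\eps>0$,
all large $p$ and then all large $n$, Bob gets the strictly larger clique if
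$q\ge(1+\eps)p$, and Alice gets it if $q\le(1-\eps)p$. So the critical bias is
$q=(1+o(1))p$. Theorem \ref{thm:main} confirms the conjecture of Cambie and
Provoost for $p=1$, and in an asymptotic form for large $p$.

For Erd\H{o}s's own game, a separate short argument gives an explicit bound.

\begin{theorem}\label{thm:explicit}
Bob wins the $(1:2)$ clique-building game on $K_n$ for every $n\ge10^{10}$.
\end{theorem}

We do not treat smaller $n$. We recall an unrefereed announcement from 2026,
which we could not verify, that a potential argument settles the single case
$(1:2)$ for extremely large $n$. If so, priority for that qualitative statement
belongs there.

\subsection{Notation and terminology}

We write $V=V(K_n)$ and $[k]=\{1,\dots,k\}$. For $X,Y\subseteq V$, let $E(X,Y)$
be the set of edges with one endpoint in $X$ and the other in $Y$. We identify a
graph with its edge set. While a game is in progress, $A$ and $B$ denote the
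current graphs of the two players. A \emph{round} is a turn of Bob followed by a
turn of Alice. If a strategy prescribes fewer new edges than Bob has to claim,
he completes his turn arbitrarily. Unless stated otherwise, asymptotic notation
refers to $n\to\infty$ with all other parameters fixed. For an integer $m\ge1$
and a real $b>0$ we put
\[
\kappa(m,b)=\max\Big\{\frac{2}{\ln(1+b/m)},\ \frac{m+1}{\ln(1+b)}\Big\}.
\]

\section{Preliminaries and tools}

We need one tool for building cliques and one for blocking them.

\subsection{Building a clique}

\begin{theorem}[Gebauer {\cite[Theorem 1.3]{Geb}}]\label{thm:geb}
For fixed positive integers $m$ and $b$, Maker can claim a clique of order at
least $\big(\frac{m}{\ln(b+1)}-o(1)\big)\ln n$ in the $(m:b)$ Maker-Breaker game
on $K_n$.
\end{theorem}

It does not matter here who starts, since Maker may discard the vertices touched
in Breaker's first turn.

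\subsection{Records, tickets and the potential}

Bob blocks by means of a potential function of Erd\H{o}s--Selfridge type. Fix an
integer $m\ge1$ and a real $\rho>0$.

A \emph{record} labels each edge of $K_n$ as \emph{free}, as \emph{dead}, or
with a number from $[n^2]$. The numbered edges are called \emph{red}, and the
edges with the same number form a \emph{batch}. The \emph{weight} of an edge set
$E$ in a record $P$ is $w_P(E)=0$ if $E$ contains a dead edge, and otherwise
\[
w_P(E)=\prod_{\text{batches }F}\big(1+\rho|E\cap F|\big).
\]
During the game Bob keeps a record, whose weight function we denote by $w$. At
first all edges are free. The record changes in two ways only: some edges are
permanently declared dead, or a nonempty set of at most $m$ free edges becomes a
new batch. Every edge that Bob claims is declared dead.

A \emph{ticket} is an edge set $E$ together with a nonnegative \emph{value}. The
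value drops to $0$ when an edge of $E$ is declared dead, and is multiplied by
$1+\rho|E\cap F|$ when a batch $F$ is added. A \emph{ticket system} starts with a
reserve of $1$. It issues tickets at the start and immediately after each batch,
paying their initial values out of the reserve. The \emph{potential} $\Phi$ is
the reserve plus the total value of all tickets. The \emph{load} of a free edge
is the total value of the tickets containing it.

In a \emph{defence of size $b$}, Bob claims a free edge of currently maximum load
$b$ times in succession, as long as free edges exist. He will defend only at
moments when all free edges are unclaimed.

\begin{lemma}\label{lem:pot}
Let $\Delta$ be the maximum load of a free edge at some moment.
\begin{description}
\item[$(i)$] Declaring edges dead increases neither $\Phi$ nor any load.
\item[$(ii)$] The next batch increases $\Phi$ by at most
$\rho m\Delta\le\rho m\Phi$.
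\item[$(iii)$] If $\rho m\le b$ and Bob now makes a defence of size $b$, then
this defence and the next batch together decrease $\Phi$ by at least
$(1-\rho m/b)\Delta$.
\end{description}
\end{lemma}

\begin{proof}
Part $(i)$ is clear. A batch increases $\Phi$ by exactly $\rho$ times the sum of
the loads of its edges, which gives $(ii)$. In $(iii)$, Bob's edges decrease
$\Phi$ by amounts $\Delta=\Delta_1\ge\dots\ge\Delta_b$, and afterwards every free
edge has load at most $\Delta_b$. So the next batch adds at most
$\rho m\Delta_b\le\frac{\rho m}{b}\sum_i\Delta_i$.
\end{proof}

\subsection{Blocking a clique}

The next theorem allows the potential to grow polynomially. This freedom will
give Bob the time to build.

\begin{theorem}\label{thm:block}
Fix $m$, $\rho$ and $0<\delta\le1$. Let $\kappa=\kappa(m,\rho m)$ and
$k=\lceil(1+\delta)\kappa\ln n\rceil$. There is a ticket system such that the
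following holds for every constant $C$ and all sufficiently large $n$. If
$\Phi\le n^C$ at all times, then the record never contains a red $K_k$.
\end{theorem}

By concavity, $\ln(1+\rho j)\ge(j+1)/\kappa$ for all $1\le j\le m$. Hence an edge
set $E$ without dead edges satisfies
\begin{equation}\label{eq:weight}
\kappa\ln w(E)\ \ge\ \#\{\text{red edges in }E\}+\#\{\text{batches meeting }E\}.
\end{equation}

The idea of the proof is as follows. To complete one red $K_k$, Alice needs very
many nearly red $k$-sets. Each of these splits into a core and small classes,
such that a class is almost determined by any one of its vertices, and few
batches serve more than one pair of classes. By \eqref{eq:weight}, two classes of
sizes $a$ and $a'$ then contribute $aa'+1\ge a+a'$ to $\kappa\ln w$, and this
turns out to be more than Alice can afford. The use of two kinds of tickets
follows Beck's decomposition into a big game and a small game \cite{Beck}.

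Put $\gamma=\delta^2/64$. Choose $0<\eps\le\gamma\delta/100$ such that $1/\eps$
is an integer, and put $\eta=\eps^2$. Since $k=\Theta(\ln n)$, factors of the
form $k^{O(k)}$ or $n^{o(k)}$ are $e^{o(k^2)}$.

\medskip\noindent\textbf{Late tickets.}
After each batch, let $\cF$ be the family of $k$-subsets of $V$ that span no dead
edge and at most $\gamma k^2$ free edges. For each $K\in\cF$ we issue a ticket of
value $n^{-3}/|\cF|$ on the edges spanned by $K$. These tickets cost at most
$1/n$ in total.

\medskip\noindent\textbf{Early tickets.}
For a tuple $x=(x_i)_{i\in I}$ of vertex sets and a graph $J$ on $I$, let
$E_J(x)=\bigcup_{ij\in J}E(x_i,x_j)$. A \emph{model of size $s$} consists of
\begin{itemize}
\item a set $I\subseteq[k]$ and, for each $i\in I$, a family $T_i$ of at most $s$
subsets of $V$ of a common size $a_i$, where $\sum_ia_i\le k$;
\item a list of at most $k$ pairs $(J_l,P_l)$, where $J_l$ is a graph on $I$ and
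$P_l$ is a record with at most $s$ non-free edges;
\item a graph $J$ on $I$ and an integer $0\le h\le k^2$.
\end{itemize}
We require that $W(x)=\prod_lw_{P_l}(E_{J_l}(x))$ is not identically zero on
$\prod_iT_i$. A model defines a distribution on edge sets: choose
$x\in\prod_iT_i$ with probability proportional to $W(x)$, independently choose a
uniformly random $X\subseteq J$ with $|X|\le h$, and output
$E_{J\setminus X}(x)$.

For $1\le s\le n^3$, let $\cM_s$ consist of the distributions of all models of
size $s$ and, for each $Z\subseteq V$ with $|Z|\le k$, the distribution of
$E(\{y\},Z)$ for a uniformly random $y\in V$. All of them output at most $k^2$
edges, and none depends on the play. We have
$|\cM_s|\le e^{O(s\ln^3n)}\le2^{r}$, where $r=r(s)=s\lceil\ln^4n\rceil$.

For every $s$, every $\mu\in\cM_s$ and all $E_1,\dots,E_r$ in the support of
$\mu$, we issue at the start a ticket of value $4^{-r}\prod_i\mu(E_i)$ on
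$E_1\cup\dots\cup E_r$. These tickets cost at most $\sum_s2^{-r(s)}<1/2$.

\medskip
The early tickets yield a game version of the deletion method of R\"odl and
Ruci\'nski (see \cite{JR}).

\begin{lemma}\label{lem:del}
Whenever $\Phi\le n^C$, for every $\mu\in\cM_s$ there is a set $D$ of at most
$mk^2r(s)=sn^{o(1)}$ edges such that
$\sum_{E:\,E\cap D=\emptyset}\mu(E)w(E)\le8$.
\end{lemma}

\begin{proof}
Suppose not. Consider the sequences $E_1,\dots,E_r$ in which each $E_i$ avoids
all batches that meet $E_1\cup\dots\cup E_{i-1}$. For these,
$w(\bigcup_iE_i)=\prod_iw(E_i)$. Each $E_i$ has to avoid at most $mk^2r$ edges,
so the tickets of these sequences have total value greater than
$4^{-r}8^r=2^r>n^C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Suppose that the theorem fails for infinitely many $n$. All asymptotics are taken
along these $n$.

Take a red $K_k$, and consider the first batch after which it has at most
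$\gamma k^2$ free edges. It then still has more than $\gamma k^2-m$ of them. The
late ticket issued for it at this moment reaches a value of at least
$n^{-3}|\cF|^{-1}e^{(\gamma k^2-m)/\kappa}$. Since $\Phi\le n^C$, we get
\begin{equation}\label{eq:many}
\ln|\cF|\ge\gamma k^2/\kappa-o(k^2).
\end{equation}
From now on, $\cF$ and the record refer to this moment.

\medskip\noindent\textbf{Step 1: Splitting the sets into classes.}
Fix $K\in\cF$. Say that a batch \emph{touches} $v\in K$ if it has an edge inside
$K$ with endpoint $v$. Two vertices of $K$ are \emph{twins} if at least $k^{1/2}$
batches touch both. The \emph{classes} of $K$ are the components of the graph of
twins.

For $v\in K$, let $G_v$ consist of the red edges inside $K$ that avoid the class
of $v$ and whose batch touches $v$. Then $G_v$ has maximum degree less than
$mk^{1/2}$. Call $v$ \emph{busy} if $|G_v|\ge k^{0.9}$. In this case $G_v$
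contains a matching of size at least $k^{0.4}/(2m)$.

For $R\subseteq K$ and $u\in V$, let $\Gamma_R(u)$ be the set of all endpoints of
the batches that contain an edge from $u$ to $R$. Thus $|\Gamma_R(u)|\le2mk$. We
can choose $R$ with $|R|\le2k^{0.9}$ such that
\begin{itemize}
\item $v\in\Gamma_R(u)$ whenever $u$ and $v$ are twins, and
\item every busy vertex lies in $\Gamma_R(u)$ for some $u\in R$.
\end{itemize}
Indeed, put each vertex of $K$ into $R$ independently with probability
$k^{-0.1}$. For twins $u,v$ there are at least $k^{1/2}$ vertices $y\in K$ such
that the batch of $uy$ touches $v$, and it suffices that $R$ contains one of
them. For a busy $v$ it suffices that $R$ spans an edge of $G_v$. So the failure
probability is at most $\frac12+k^2e^{-k^{0.4}}+ke^{-k^{0.2}/(2m)}<1$.

Call a class \emph{small} if it has at most $1/\eps$ vertices and none of them is
busy. Let $Z$ be the union of the other classes. To specify $(R,Z)$, we name $R$
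and one vertex from each class with more than $1/\eps$ vertices. Each further
vertex of $Z$ can then be found in $\Gamma_R(u)$ for a vertex $u$ named before.
Hence, as $K$ ranges over $\cF$, there are at most $n^{\eps k}e^{o(k^2)}$ pairs
$(R,Z)$.

List the small classes of each $K$ as a tuple $x=(x_1,x_2,\dots)$. By the
pigeonhole principle we find a family $\cG_0$ of at least
$|\cF|n^{-\eps k}e^{-o(k^2)}$ such tuples that share $R$, $Z$ and the sizes
$a_i=|x_i|$. It has the following two properties.
\begin{description}
\item[(A)] Every vertex of $V$ lies in at most $\Lambda=n^{o(1)}$ different sets
that occur as entries of tuples in $\cG_0$. This holds because a small class can
be grown from any of its vertices by at most $1/\eps$ applications of
$\Gamma_R$.
\item[(B)] Call a pair $ij$ \emph{tangled} in $x$ if some batch meets
$E(x_i,x_j)$ and touches a vertex of a third entry of $x$. Every $x\in\cG_0$ has
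at most $k^{1.9}$ tangled pairs, since each of them gives an edge of $G_v$ for a
vertex $v$ that is not busy.
\end{description}

\medskip\noindent\textbf{Step 2: Passing to a spread subfamily.}
This step is a variant of the reduction to spread families used for sunflowers
\cite{ALWZ}. For $\cH\subseteq\cG_0$ let $S_i(\cH)=\{x_i:x\in\cH\}$. By (A),
$|S_i(\cH)|\le n\Lambda$. Put $\psi(1)=1$ and $\psi(s)=(ns)^\eps$ for $s\ge2$.
Choose a nonempty $\cG\subseteq\cG_0$ that maximizes
$|\cG|/\prod_i\psi(|S_i(\cG)|)$, and write $S_i=S_i(\cG)$. Comparing with $\cG_0$
and using \eqref{eq:many}, we obtain
\begin{equation}\label{eq:lower}
\ln|\cG|\ge\gamma k^2/\kappa-3\eps k\ln n-o(k^2).
\end{equation}
Maximality also gives
\begin{equation}\label{eq:spread}
|\cH|\le|\cG|\prod_i\Big(\frac{|S_i(\cH)|}{|S_i|}\Big)^{\eps}
\qquad\text{for all }\cH\subseteq\cG .
\end{equation}
If $|S_i|\ge2$, then comparing with the subfamily in which $x_i$ takes its most
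popular value gives $1/|S_i|\le(n|S_i|)^{-\eps}$, so $|S_i|\ge n^\eps$.

We add the entries with $|S_i|=1$ to $Z$ and number the others by $1,\dots,N$.
Put $z=|Z|$, so that $\sum_{i\le N}a_i=k-z$. From $|\cG|\le(n\Lambda)^N$ and
\eqref{eq:lower} we get
\begin{equation}\label{eq:N}
N\ge(\gamma-3\eps-o(1))k\ge\gamma k/2 .
\end{equation}
Call $\cH\subseteq\cG$ \emph{large} if $|\cH|\ge e^{-o(k^2)}|\cG|$. We will pass
to large subfamilies only a bounded number of times.

\begin{claim}\label{cl:sparse}
For every large $\cH$ there is $h=o(k^2)$ with the following property. Let $J$ be
a graph on $[N]$, and for $ij\in J$ let $D_{ij}\subseteq S_i\times S_j$ have size
at most $n^{-\eta/2}|S_i||S_j|$. Then there are a large $\cH'\subseteq\cH$ and a
set $X\subseteq J$ with $|X|\le h$ such that $(x_i,x_j)\notin D_{ij}$ for all
$x\in\cH'$ and $ij\in J\setminus X$.
\end{claim}

\begin{proof}
Let $\tau\to0$ so slowly that $\tau k\to\infty$ and
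$|\cH|\ge2n^{-\eps\eta\tau k/20}|\cG|$, and put $h=\lfloor\tau k^2\rfloor$. Call a
member of $S_i$ \emph{heavy} if, for some $j$, it has more than
$n^{-\eta/4}|S_j|$ partners in $D_{ij}$. At most
$kn^{-\eta/4}|S_i|\le n^{-\eta/5}|S_i|$ members of $S_i$ are heavy.

Suppose that $x\in\cG$ has $(x_i,x_j)\in D_{ij}$ for more than $h$ pairs. Then
either $x$ has at least $\tau k/2$ heavy entries, or some entry that is not heavy
lies in at least $\tau k/2$ of these pairs. Specify the relevant coordinates, and
in the second case also that entry. This covers all such $x$ by $n^{O(1)}$
subfamilies, in each of which at least $\tau k/2$ of the sets $S_j$ shrink by a
factor of at least $n^{\eta/5}$. By \eqref{eq:spread}, the number of such $x$ is
at most $n^{O(1)-\eps\eta\tau k/10}|\cG|\le|\cH|/2$. There are only $e^{o(k^2)}$
sets of at most $h$ pairs, so the pigeonhole principle gives $\cH'$ and $X$.
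\end{proof}

\noindent\textbf{Step 3: The edges to $Z$.}
By (B) and the pigeonhole principle, there is a large $\cH_0$ whose tuples all
have the same tangled pairs and, for each $i$, the same number $f_i$ of free
edges in $E(x_i,Z)$. Let $T_i=S_i(\cH_0)$. By \eqref{eq:weight}, every vertex $y$
of a member of $T_i$ satisfies $w(E(\{y\},Z))\ge e^{(z-f_i)/\kappa}$. Lemma
\ref{lem:del} with $s=1$, together with (A), gives
\[
|T_i|\le\Lambda\big(8ne^{-(z-f_i)/\kappa}+n^{o(1)}\big).
\]
By \eqref{eq:spread}, all but $o(k)$ indices satisfy
$|T_i|\ge n^{-\eps/2}|S_i|\ge n^{\eps/2}$. For these, the term $n^{o(1)}$ is
negligible and $\ln|T_i|\le\ln n-(z-f_i)/\kappa+o(k)$. For the other indices the
same holds with error $O(k)$, since $|T_i|\le n\Lambda$. Therefore
\begin{equation}\label{eq:T}
\sum_i\ln|T_i|\le N\ln n-\frac1\kappa\Big(Nz-\sum_if_i\Big)+o(k^2).
\end{equation}

\medskip\noindent\textbf{Step 4: The edges between classes.}
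The \emph{level} of a pair $ij$ is $\lfloor\eta^{-1}\log_n(|S_i||S_j|)\rfloor$.
Some residue class of levels modulo $1/\eps$ carries at most an $\eps$-fraction
of $\sum_{i<j}(a_i+a_j)=(N-1)(k-z)$. Discard the pairs whose level is in this
class, and discard the tangled pairs. The discarded levels separate the remaining
pairs into nonempty groups $L_1,\dots,L_g$, in increasing order of level, where
$g=O(1)$. For each $l$ there is a number $\theta_l\le2+o(1)$ such that
\[
n^{\theta_l+\eta}\le|S_i||S_j|<n^{\theta_l+\eps}\ \text{ for }ij\in L_l,
\qquad
|S_i||S_j|<n^{\theta_l}\ \text{ for }ij\in L_1\cup\dots\cup L_{l-1}.
\]
Since all $|S_j|\ge n^\eps$, every index $i$ that occurs in
$L_1\cup\dots\cup L_l$ has $|S_i|<n^{\theta_l}$.

For $l=1,\dots,g$ we construct a large $\cH_l\subseteq\cH_{l-1}$, a graph
$J_l\subseteq L_l$ with $|L_l\setminus J_l|=o(k^2)$, and a record $P_l$, such
that
\begin{description}
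\item[$(a)$] every non-free edge of $P_l$ joins a member of $T_i$ to a member of
$T_j$ for some $ij\in J_l$;
\item[$(b)$] $w_{P_l}(E_{J_l}(x))=w(E_{J_l}(x))$ for all $x\in\cH_l$;
\item[$(c)$] $W_l(x):=\prod_{t\le l}w_{P_t}(E_{J_t}(x))$ satisfies
$\sum_{x\in\prod_iT_i}W_l(x)\le e^{o(k^2)}\prod_i|T_i|$.
\end{description}
Suppose this has been done up to $l-1$, where $W_0=1$. Let $h$ be given by Claim
\ref{cl:sparse} for $\cH_{l-1}$. Consider the model formed by the families $T_i$
whose index occurs in $L_1\cup\dots\cup L_l$, the list $(J_t,P_t)_{t<l}$, the
graph $L_l$ and the integer $h$. By $(a)$ it has size
$\lceil k^2n^{\theta_l}\rceil$, and by $(b)$ its function $W$ is not identically
zero. Lemma \ref{lem:del} provides a set $D$ of at most $n^{\theta_l+o(1)}$
edges.

For $ij\in L_l$, let $D_{ij}$ consist of the pairs in $S_i\times S_j$ that are
joined by an edge of $D$. By (A),
$|D_{ij}|\le2\Lambda^2|D|\le n^{-\eta/2}|S_i||S_j|$. Claim \ref{cl:sparse} now
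gives $\cH_l$ and $X$, and we put $J_l=L_l\setminus X$. On the edges allowed in
$(a)$, let $P_l$ copy the actual record, except that edges of $D$ are made dead.
All other edges are free in $P_l$. Then $(a)$ and $(b)$ hold. The model picks our
particular $X$ with probability $e^{-o(k^2)}$, so the inequality in Lemma
\ref{lem:del} yields
\[
\sum_xW_l(x)=\sum_{x:\,E_{J_l}(x)\cap D=\emptyset}W_{l-1}(x)\,w(E_{J_l}(x))
\le e^{o(k^2)}\sum_xW_{l-1}(x).
\]
Here the coordinates outside the model contribute the same factor to both sides.
This proves $(c)$.

\medskip\noindent\textbf{Step 5: The contradiction.}
Let $J=\bigcup_lJ_l$. Since $a_i\le1/\eps$, we have
$\sum_{ij\in J}(a_i+a_j)\ge(1-\eps)N(k-z)-o(k^2)$. Fix $x\in\cH_g$, and let
$f_{ij}$ be the number of free edges in $E(x_i,x_j)$. Then
$\sum_if_i+\sum_{ij}f_{ij}\le\gamma k^2$.

No pair in $J$ is tangled, so no batch serves two of these pairs. A pair
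$ij\in J$ with at least one red edge therefore contributes at least
\[
a_ia_j-f_{ij}+1\ge a_i+a_j-f_{ij}
\]
to the right-hand side of \eqref{eq:weight}. For a pair without red edges this
bound drops by $1$, and there are at most
$\min\{N^2,\gamma k^2\}\le\sqrt\gamma Nk$ such pairs. By $(b)$,
\[
\kappa\ln W_g(x)\ge(1-\eps)N(k-z)-\sqrt\gamma Nk-\gamma k^2+\sum_if_i-o(k^2).
\]
This holds for all $x$ in the large family $\cH_g$. Combining it with $(c)$ and
\eqref{eq:T}, we get
\[
\ln|\cG|\le\frac{\gamma k^2}{\kappa}+N\ln n
-(1-\eps-\sqrt\gamma)\frac{Nk}{\kappa}+o(k^2)
\le\frac{\gamma k^2}{\kappa}-\frac\delta2N\ln n+o(k^2),
\]
because $\eps+\sqrt\gamma\le\delta/4$ and $k\ge(1+\delta)\kappa\ln n$. Together
with \eqref{eq:lower} and \eqref{eq:N} this gives
$\gamma\delta/4\le3\eps+o(1)$, contrary to the choice of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Bob builds as in Gebauer's proof of Theorem \ref{thm:geb}. He adds $q$ vertices
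to his clique at a time, and then joins further vertices to all of them, one per
turn. Two observations allow him to block at the same time. First, a clique of
Alice contains at most one vertex of Bob's clique, so edges at these vertices
need no defence. Second, while all loads are small, Bob can skip a defence at
little cost, and while some load is large, a defence lowers the potential
noticeably. Hence defences cannot delay him for long.

\begin{lemma}\label{lem:both}
For fixed $p\ge1$ and $q\ge2$, Bob has a strategy in the $(p:q)$ game which
ensures both
\[
\omega(B)\ge\Big(\frac{q}{\ln(p+1)}-o(1)\Big)\ln n
\qquad\text{and}\qquad
\omega(A)\le\big(\kappa(2p-1,q)+o(1)\big)\ln n .
\]
\end{lemma}

\begin{proof}
We describe the strategy first and analyze it afterwards. Fix a small $\xi>0$.
Bob uses the ticket system of Theorem \ref{thm:block} with $m=2p-1$,
$\rho=(1-\xi)q/m$ and $\delta=\xi$. By Theorem \ref{thm:geb}, there is a constant
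$c_0$ such that Maker can claim a $K_q$ in the $(q:p)$ game on $K_{c_0}$.

Let $n_0=n-2p$ and $n_{i+1}=\lfloor n_i/(p+1+\xi)\rfloor$. Bob plays
\emph{phases} $i=0,1,\dots$ as long as $n_i\ge\ln^3n$. Their number is
$(1+o(1))\ln n/\ln(p+1+\xi)$. At the start of phase $i$ it is Bob's turn, and he
has disjoint sets $Q,U\subseteq V$ such that
\begin{description}
\item[$(1)$] $Q$ is a clique of order $iq$ in $B$, and $E(Q,U)\subseteq B$;
\item[$(2)$] $|U|=n_i$, and $A[U]$ has maximum degree at most $i\ln n$.
\end{description}
An edge is declared dead as soon as it belongs to Bob or meets $Q$. Alice's first
turn forms a batch. Bob then takes $Q=\emptyset$ and lets $U$ consist of $n_0$
untouched vertices. Phase $i$ has three stages.

\medskip
\textbf{Stage I:} Bob picks $c_0$ vertices of $U$ that span no edge of $A$, and
claims a clique $Q'$ of order $q$ among them within $c_0^2$ rounds. In each of
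these rounds, Alice's edges that avoid $Q$ form a batch. Then he moves $Q'$ from
$U$ to $Q$.

\medskip
\textbf{Stage II:} To \emph{join} a vertex $y\in U$ is to claim all of
$E(\{y\},Q')$, which takes one turn. A vertex of $U$ is \emph{open} if it has not
been joined and Alice has no edge from it to $Q'$. Let $\Phi_0$ be the potential
at the start of this stage, and let $\theta=\Phi_0/n_i$.

The stage is divided into \emph{epochs}, each consisting of consecutive rounds.
In the first round of an epoch, Bob makes a defence of size $q$ if some free edge
has load greater than $\theta$, and otherwise he joins an open vertex. In every
later round of the epoch he joins an open vertex. The epoch ends after the first
round by which Alice has claimed, during this epoch, at least $p$ edges avoiding
$Q$. There are at most $2p-1$ such edges, and they now form a batch.

The stage ends when no vertex is open at the start of a round. If an epoch is
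unfinished at that point, Alice's edges in it that avoid $Q$ form a last batch.

\medskip
\textbf{Stage III:} No edges are claimed. Bob replaces $U$ by a set of $n_{i+1}$
joined vertices at each of which Alice has claimed at most $\ln n$ edges during
this phase.

\medskip
After the last phase, Bob makes a defence of size $q$ in every round, and Alice's
edges of that round that avoid $Q$ form a batch.

\medskip
We now check that Bob can carry out each stage.

\medskip
\textbf{Stage I:} By $(2)$, $A[U]$ has an independent set of size at least
$n_i/(i\ln n+1)=\Omega(\ln n)$, so Bob finds his $c_0$ vertices. By Lemma
\ref{lem:pot}$(ii)$, this stage multiplies $\Phi$ by at most $(1+q)^{c_0^2}$. At
its end, $n_i-O(\ln^2n)=(1-o(1))n_i$ vertices are open.

\medskip
\textbf{Stage II:} By Lemma \ref{lem:pot}, an epoch that starts with a join
increases $\Phi$ by at most $q\theta$, and an epoch that starts with a defence
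decreases it by at least $\xi\theta$. There are at most $n_i$ joins. Hence
$\Phi\le(1+q)\Phi_0$ throughout the stage. Since $\Phi\ge0$, there are at most
$(1+q)n_i/\xi$ defences. So the phase lasts $O(n_i)$ rounds.

In a finished epoch of $t$ rounds, Bob joins at least $t-1$ vertices, while Alice
claims at most $(t-1)p$ edges meeting $Q$. In an unfinished epoch she may claim
$p$ more. Each such edge spoils at most one open vertex. So if Bob joins $j$
vertices in total, then Alice spoils at most $pj+p$. Therefore
$j\ge(1-o(1))n_i/(p+1)$.

\medskip
\textbf{Stage III:} The phase lasts $O(n_i)$ rounds, so Alice claims more than
$\ln n$ edges at only $O(n_i/\ln n)$ vertices. At least $n_{i+1}$ joined vertices
remain, and $(1)$ and $(2)$ hold for $i+1$.

\medskip
At the end, $\omega(B)\ge|Q|=(q+o(1))\ln n/\ln(p+1+\xi)$. Each of the $O(\ln n)$
phases multiplies $\Phi$ by at most a constant. After the last phase no round
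increases $\Phi$, by Lemma \ref{lem:pot}$(iii)$. Thus $\Phi\le n^{O(1)}$ at all
times, and Theorem \ref{thm:block} applies. All edges of Alice that avoid $Q$ are
red in the final record, and a clique of $A$ has at most one vertex in $Q$. Hence
\[
\omega(A)\le\big\lceil(1+\xi)\,\kappa\big(2p-1,(1-\xi)q\big)\ln n\big\rceil .
\]
As $\xi$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$ Let $q\ge2p$. Since $p+1\le2^p$, we have
\[
\frac{2}{\ln\big(1+\frac{q}{2p-1}\big)}<\frac2{\ln2}\le\frac{2p}{\ln(p+1)}
\qquad\text{and}\qquad
\frac{2p}{\ln(q+1)}<\frac{2p}{\ln(p+1)}.
\]
So $\kappa(2p-1,q)<q/\ln(p+1)$, and Lemma \ref{lem:both} gives the result.

$(ii)$ Here Bob can afford to split his turns, as in \cite{CP}. Let
$d=\lceil p/\ln p\rceil$. With $q-d$ edges per turn he follows Theorem
\ref{thm:geb}, ignoring his other edges. This gives
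$\omega(B)\ge\big(\frac{q-d}{\ln(p+1)}-o(1)\big)\ln n$.

He ends each turn with a defence of size $d$. For this he uses the ticket system
of Theorem \ref{thm:block} with $m=p$ and $\rho=d/p$, where each turn of Alice is
a batch. By Lemma \ref{lem:pot}, $\Phi\le1+d$ at all times. Since $\delta$ is
arbitrary, he can ensure $\omega(A)\le(\kappa(p,d)+o(1))\ln n$.

As $p\to\infty$, the first term in the definition of $\kappa(p,d)$ is $O(\ln p)$,
and so
\[
\kappa(p,d)=\frac{p}{\ln p}\Big(1+(1+o(1))\frac{\ln\ln p}{\ln p}\Big),
\qquad
\frac{q-d}{\ln(p+1)}\ge\frac{p}{\ln p}\Big(1+(2-o(1))\frac{\ln\ln p}{\ln p}\Big).
\]
For $p\ge p_0$ the second quantity is the larger one.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}

Here Bob only blocks. Using the exponential weights familiar from discrepancy
games \cite{Beck}, he keeps Alice's density low on all large vertex sets. His
clique is found greedily after the game has ended.

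\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Put $\ell=\ln n-2>21$. For $1/3<x\le1$ let
$I(x)=x\ln(3x)+(1-x)\ln\frac{3(1-x)}2$, with the conventions $0\ln0=0$ and
$0^0=1$. We use the following six values of $x$.
\[
\begin{array}{c|cccccc}
x&1&0.7&0.6&0.5&0.4&0.36\\ \hline
2/I(x)\text{ is less than}&1.821&7.2&13.5&34&206&1270
\end{array}
\]
For each of them and each $U\subseteq V$ with $|U|\ge2\ell/I(x)$, define
\[
\phi(x,U)=e^{-I(x)\binom{|U|}2}\,(3x)^{e(A[U])}
\Big(\frac{3(1-x)}2\Big)^{e(B[U])},
\]
and let $\Psi$ be the sum of all these terms. Every admissible size $s=|U|$
satisfies $s\ge2\ell/\ln3$, so $s\ge39$ and $\ell\le0.55s$. For fixed $x$, the
sets of size $s$ initially contribute at most
\[
\binom ns e^{-\ell(s-1)}\le e^{\ell}(e^3/s)^s\le(35/s)^s .
\]
Thus initially $\Psi\le6\sum_{s\ge39}(35/s)^s<1/3$, and $\Psi<1$ after Alice's
first move.

For an unclaimed edge $e$, let $\lambda(e)$ be the sum of
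$\frac{3x-1}{2}\phi(x,U)$ over all terms with $e\subseteq U$. If Bob claims $e$,
then $\Psi$ drops by $\lambda(e)$ and no value of $\lambda$ increases. If Alice
claims $e$, then $\Psi$ grows by $2\lambda(e)$. In each turn, Bob twice claims an
edge of currently maximum $\lambda$. Then no round increases $\Psi$, and
$\Psi<1$ at the end.

If $e(A[U])\ge x\binom{|U|}2$ at the end, then $\phi(x,U)\ge1$. Hence every set
$U$ with $|U|\ge2\ell/I(x)$ contains a vertex with more than $(1-x)(|U|-1)$
neighbours in $B[U]$. The case $x=1$ shows that $\omega(A)<1.821\ell$.

Now start with $U=V$, and repeatedly pick such a vertex and replace $U$ by its
neighbourhood in $B[U]$. The picked vertices form a clique in $B$. While
$|U|\ge1270\ell$, a step with $x=0.36$ retains at least $e^{-1/2.23}|U|$
vertices. So we can make $\lfloor2.23\ln\frac{n}{1270\ell}\rfloor$ steps and
still have $|U|\ge1270\ell$.

Next we make four steps with $x=0.4$, three with $x=0.5$, one with $x=0.6$ and
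one with $x=0.7$. After these nine steps, $|U|/\ell$ is successively at least
\[
760,\quad455,\quad272,\quad163,\quad81,\quad40,\quad19.9,\quad7.9,\quad2.3 ,
\]
so each step is permitted by the table. The last set is too big to be a clique of
Alice, so it spans an edge of $B$. Altogether,
\[
\omega(B)\ge11+\Big\lfloor2.23\ln\frac{n}{1270\ell}\Big\rfloor
\ge10+2.23\big(\ell+2-\ln(1270\ell)\big)>1.821\ell .
\]
The last inequality reads $0.409\ell+14.46>2.23\ln(1270\ell)$. It holds at
$\ell=21$, where the two sides are about $23.05$ and $22.73$, and from there on
the left side grows faster. Thus $\omega(B)>\omega(A)$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:explicit} reduces Erd\H{o}s's question to the range
$4\le n<10^{10}$. For large $n$ Bob wins by a wide margin: by Lemma
\ref{lem:both} he can ensure $\omega(B)\ge(\log_23-o(1))\,\omega(A)$. For small
$n$ our estimates lose too much, and a pairing argument in the spirit of
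\cite{CP} may be more suitable.

The conjecture that Bob wins the $(p:p+1)$ game remains open for each $p\ge2$.
One can check that $\kappa(p,p+1)<(p+1)/\ln(p+1)$ for all $p$. So by Theorems
\ref{thm:geb} and \ref{thm:block}, there is a clique size that Bob can reach if
he only builds, and can deny to Alice if he only blocks. What is missing is a way
to do both when Alice divides a single turn between attack and defence. This
division is the reason why Lemma \ref{lem:both} has $2p-1$ in place of $p$.

\end{document}
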